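\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The Weil representation in characteristic two]{A short construction of the Weil representation in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a symplectic vector space over a finite field of characteristic two, and let $\wt V$ be a lift of $V$ to the Witt vectors of length two. Gurevich and Hadani proved that the projective Weil representation of the affine symplectic group $ASp(V)$ becomes linear on a fourfold cover, and that over $Sp(\wt V)$ this cover reduces to a double cover. We give a short, self-contained proof of both statements. The fourfold cover consists of the unitary intertwiners with entries in $\Z[i,\frac12]$. The double cover is cut out by a sign character, which we write down on a subgroup of odd index and then transfer. The strong Stone--von Neumann property and its split form follow as consequences.
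\end{abstract}

\maketitle

\section{Introduction}

The representation that Weil attached to a symplectic vector space $V$ in 1964 \cite{W} arises from the action of automorphisms on the Heisenberg group. In characteristic two, the automorphisms of Weil's Heisenberg group cover only an orthogonal subgroup of $Sp(V)$. Working over a finite field $k$ of characteristic two, Gurevich and Hadani \cite{GH} enlarged the center of the Heisenberg group from $k$ to the ring $R=W_2(k)$ of Witt vectors of length two. The automorphisms fixing the center then form a group $ASp(V)$ which covers all of $Sp(V)$, and which has a projective representation
\[
\wt\rho:ASp(V)\to PGL(\cH).
\]
The problem is to lift $\wt\rho$ to a linear representation using few roots of unity. This paper gives an elementary proof of their solution.

\subsection{Main results}

We prove the following statements of \cite{GH}, for every such $k$ and in every dimension.

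\subsubsection{Linear Weil representation}
The representation $\wt\rho$ lifts to a linear representation of a central extension $AMp(V)$ of $ASp(V)$ by $\mu_4$ (Theorem \ref{weil_thm}).

\subsubsection{Splitting of the Weil representation}
If $\wt V$ is a free symplectic $R$-module lifting $V$, then the pull-back of $AMp(V)$ to $Sp(\wt V)$ reduces to a central extension $Mp(\wt V)$ by $\mu_2$ (Theorem \ref{split_thm}).

\subsubsection{The strong Stone--von Neumann property}
In \cite{GH} these two theorems are deduced from natural identifications between the fourth, respectively second, tensor powers of the models of the Heisenberg representation. We do not need these identifications, but we recover them at the end (Theorems \ref{strong_thm} and \ref{strong-split_thm}).

\subsection{The fourfold cover}

The only elements of absolute value one in the ring $\Lambda=\Z[i,\frac12]$ are the fourth roots of unity. So it suffices to represent each $\wt\rho(g)$ by a unitary matrix over $\Lambda$, and no cocycle has to be computed. Such a matrix is determined by its first column. We obtain this column by averaging a basis vector over a subgroup of the Heisenberg group. The average has squared length $2^{-r}$, and multiplication by $(1+i)^r$ makes it a unit vector.

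\subsection{The double cover}

To pass from $\mu_4$ to $\mu_2$ one needs a character with values $\pm1$ which sends the scalar $i$ to $-1$. By the transfer, it suffices to find one on a subgroup of odd index. We use the symplectic matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ over $\Z/4$ with $c\equiv0\pmod 2$. They act on $\cH$ by monomial matrices, so no Gauss sums occur. The character is $\lambda^2\det a$, where $\lambda$ is the non-zero entry in the first column of the monomial matrix.

\subsection{Earlier work}

The proof in \cite{GH} expresses the cocycle of the intertwining operators as a Gauss sum, controls it through the Witt group of symmetric forms over $\Z/4$ and discriminants of trace forms, and extracts the two covers from gerbes. Genestier and Lysenko \cite{GL} geometrized that construction and related it to the $2$-adic Weil representation.

For $k=\F_2$ the groups are also known from other directions. The group $AMp(V)$ is then the Clifford group with center of order four; see \cite{BRW,Gr,NRS} for this group and its variants. Its realization by matrices over $\Lambda$, with $1+i$ in place of $\sqrt2$, is not new. It can be read off from a system of generators, and these generators preserve a Barnes--Wall lattice; see \cite[\S2]{KS}. Our vacuum vectors are the stabilizer states of quantum information theory, whose coordinates are described in \cite{DD}.

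The closest work on the double cover, apart from \cite{GH}, is that of Benson, Campagnolo, Ranicki and Rovi \cite{BCRR}, which uses theorems of Griess and Dempwolff and computations of group cohomology. Operators for generators of the symplectic group, including a factor $\sqrt{\det a}$, are listed in \cite[\S3]{BCRR}. Benson \cite{B} proves that they satisfy the required relations up to sign, by means of a Curtis--Tits style presentation.

Thus the factor $\det a$ is borrowed: it appears in these formulas, and it corresponds to the orientations of \cite{GH}. Reducing a lifting problem to a subgroup of suitable index is also a classical device; see \cite[Ch.~III]{Br}, and compare \cite{G} for Weil representations. What we add is the direct argument of Section \ref{cover_sec}, and the use of the character of Proposition \ref{char_prop} to obtain the whole splitting. The proof of the two main theorems uses only linear algebra and elementary character theory. It needs no generators or relations for the symplectic group, no classification of forms, and no Weil representation over another field.

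\subsection{Structure of the paper}

\begin{itemize}
\item Section \ref{weil_sec} fixes the setting and states the two main theorems.
\item Section \ref{cover_sec} constructs the fourfold cover.
\item Section \ref{split_sec} constructs the double cover.
\item Section \ref{strong_sec} is a supplement. It derives the strong Stone--von Neumann property and identifies our $AMp(V)$ with the group of \cite{GH}.
\item Appendix \ref{proofs_sec} contains the proofs of three routine lemmas.
\end{itemize}

\section{The Weil representation}\label{weil_sec}

\subsection{General setting}

Let $k$ be a finite field of characteristic two and let $R=W_2(k)$. The ring $R$ is free over $\Z/4$, and the trace $\tr:R\to\Z/4$ defines a perfect pairing on it. Put $\psi(z)=i^{\tr z}$.

Let $(\wt V,\wt\omega)$ be a free symplectic $R$-module of rank $2n$, with a Lagrangian splitting $\wt V=\wt L_0\times\wt L_1$. The bilinear form $\wt\beta((l_0,l_1),(l_0',l_1'))=\wt\omega(l_0,l_1')$ satisfies
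\[
\wt\beta(u,v)-\wt\beta(v,u)=\wt\omega(u,v).
\]
Write $v\mapsto\bar v$ for the reduction $\wt V\to V=\wt V/2\wt V$. The forms $\beta=2\wt\beta$ and $\omega=2\wt\omega$ descend to $R$-valued forms on $V$.

Put $N=n\,[k:\F_2]$, and choose $\Z/4$-bases of $\wt L_0$ and $\wt L_1$ which are dual under $\tr\wt\omega$. Vectors of $\wt V$ become pairs $(p,q)$ with $p,q\in(\Z/4)^N$, vectors of $V$ become pairs with $p,q\in\F_2^N$, and
\[
\tr\wt\beta((p,q),(p',q'))=p\cdot q'.
\]

\subsection{The Heisenberg group}

The Heisenberg group is $H(V)=V\times R$ with the product
\[
(v,z)(v',z')=(v+v',z+z'+\beta(v,v')).
\]
Its center is $R$. The \emph{affine symplectic group} $ASp(V)$ consists of the automorphisms of $H(V)$ which fix $R$ pointwise. For $v\in\wt V$ put
\[
w(v)=(\bar v,\wt\beta(v,v))\in H(V).
\]

\begin{lemma}\label{xi_lemma}
There is a unique homomorphism $\xi:Sp(\wt V)\to ASp(V)$ such that $\xi(g)w(v)=w(gv)$ for all $g$ and $v$.
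\end{lemma}

The proof is in Appendix \ref{proofs_sec}. Explicitly, $\xi(g)$ sends $(\bar v,z)$ to $(\overline{gv},z+\wt\beta(gv,gv)-\wt\beta(v,v))$, so $\xi$ is the homomorphism used in \cite{GH}.

\subsection{The Heisenberg representation}

Let $\cH$ be the Hilbert space with orthonormal basis $e_x$, $x\in\F_2^N$. Inner products are linear in the first variable, and all matrices and coordinates refer to this basis. The Heisenberg representation is the unitary representation
\[
\pi((p,q),z)\,e_x=\psi(z)(-1)^{p\cdot x}e_{x+q}.
\]
Its character is
\begin{equation}\label{trace_eq}
\Tr\pi(v,z)=\begin{cases}2^N\psi(z),&v=0,\\0,&v\ne0.\end{cases}
\end{equation}
This character has norm one and is invariant under $ASp(V)$. Hence $\pi$ is irreducible, and for each $g\in ASp(V)$ there is a unitary operator $U$, unique up to a scalar, such that
\begin{equation}\label{egorov_eq}
U\pi(h)U^{-1}=\pi(gh)\qquad\text{for all }h\in H(V).
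\end{equation}
We say that $U$ \emph{implements} $g$. The class of $U$ in $PGL(\cH)$ is $\wt\rho(g)$.

\subsection{The Weil representation and its splitting}

The following are Theorems 2.3 and 2.4 in the 2008 version of \cite{GH}.

\begin{theorem}[The Weil representation]\label{weil_thm}
There are a central extension
\[
1\to\mu_4\to AMp(V)\to ASp(V)\to1
\]
and a linear representation $\rho:AMp(V)\to GL(\cH)$ which lifts $\wt\rho$.
\end{theorem}

\begin{theorem}[Splitting]\label{split_thm}
There are a central extension
\[
1\to\mu_2\to Mp(\wt V)\to Sp(\wt V)\to1
\]
and a homomorphism $s:Mp(\wt V)\to AMp(V)$ which covers $\xi$ and restricts to the inclusion $\mu_2\subset\mu_4$.
\end{theorem}

We prove them in Sections \ref{cover_sec} and \ref{split_sec} respectively.

\section{The affine metaplectic group}\label{cover_sec}

\subsection{Vacuum vectors}

The ring $\Lambda=\Z[i,\frac12]$ is stable under complex conjugation and contains the entries of every $\pi(h)$. Moreover,
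\begin{equation}\label{units_eq}
\{\lambda\in\Lambda:|\lambda|=1\}=\mu_4.
\end{equation}
Indeed, write $\lambda=(a+bi)/2^r$ with $a,b\in\Z$ and $r\ge0$ minimal. Then $a^2+b^2=4^r$, and $r>0$ would force both $a$ and $b$ to be even.

\begin{definition}
An \emph{enhanced Lagrangian} is a subgroup $M\subset H(V)$ of order $2^N$ which meets the center trivially. A \emph{vacuum vector} for $M$ is a unit vector in $\cH$ which is fixed by $M$ and has coordinates in $\Lambda$.
\end{definition}

For example, $L_0=\{((p,0),0):p\in\F_2^N\}$ is an enhanced Lagrangian, with vacuum vector $e_0$.

\begin{proposition}\label{vacuum_prop}
The vectors fixed by an enhanced Lagrangian $M$ form a line. This line contains a vacuum vector, which is unique up to $\mu_4$.
\end{proposition}

\begin{proof}
The orthogonal projection onto the fixed vectors is $\Pi_M=2^{-N}\sum_{m\in M}\pi(m)$. It has entries in $\Lambda$, and it has trace one by \eqref{trace_eq}. Choose $x$ with $\Pi_Me_x\ne0$, and let $M_x\subset M$ be the stabilizer of the line $\mathbb{C}e_x$. The matrices $\pi(m)$ are monomial, so
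\[
\|\Pi_Me_x\|^2=\langle\Pi_Me_x,e_x\rangle=2^{-N}\sum_{m\in M_x}\langle\pi(m)e_x,e_x\rangle .
\]
The summand is a character of $M_x$ and the sum is non-zero, so the sum equals $|M_x|$. Thus $\|\Pi_Me_x\|^2=2^{-r}$ for an integer $r$, and $f=(1+i)^r\Pi_Me_x$ is a vacuum vector. If $\lambda f$ is another one, then $\lambda=\langle\lambda f,f\rangle\in\Lambda$, so $\lambda\in\mu_4$ by \eqref{units_eq}.
\end{proof}

\subsection{Proof of Theorem \ref{weil_thm}}

Let $AMp(V)$ be the set of pairs $(g,U)$, where $g\in ASp(V)$ and $U$ is a unitary matrix over $\Lambda$ which implements $g$. It is a group, since $U^{-1}=\overline U^{\top}$. The representation $\rho(g,U)=U$ lifts $\wt\rho$. By Schur's lemma and \eqref{units_eq}, the kernel of the projection to $ASp(V)$ is the central subgroup $\mu_4$.

It remains to show that the projection is onto. Let $U$ implement $g$. The unit vector $Ue_0$ is fixed by the enhanced Lagrangian $gL_0$. By Proposition \ref{vacuum_prop} we can multiply $U$ by a scalar of absolute value one so that $Ue_0$ has coordinates in $\Lambda$. Now $e_x=\pi(h)e_0$ for $h=((0,x),0)$. Hence every column $Ue_x=\pi(gh)Ue_0$ has coordinates in $\Lambda$. \qed

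\section{Splitting of the Weil representation}\label{split_sec}

\subsection{The pull-back extension}

Let $G=Sp_{2N}(\Z/4)$ be the group of $\Z/4$-linear automorphisms of $\wt V$ which preserve $\tr\wt\omega$. It contains $Sp(\wt V)$. Put $W(v)=\pi(w(v))$, so that
\begin{equation}\label{weyl_eq}
W(p,q)\,e_x=i^{p\cdot q}(-1)^{p\cdot x}e_{x+q},\qquad p,q\in(\Z/4)^N,
\end{equation}
where subscripts are read modulo $2$. Let $\wh G$ be the group of pairs $(g,U)$, where $g\in G$ and $U$ is a unitary matrix over $\Lambda$ such that
\begin{equation}\label{cov_eq}
UW(v)U^{-1}=W(gv)\qquad\text{for all }v\in\wt V.
\end{equation}
For $g\in Sp(\wt V)$, this condition says exactly that $U$ implements $\xi(g)$.

By \eqref{weyl_eq}, the group $\wh G$ depends only on $N$. When $k=\F_2$ we have $G=Sp(\wt V)$, and $\wh G$ is the pull-back of $AMp(V)$ along $\xi$. So Theorem \ref{weil_thm}, for $k=\F_2$, shows that $\wh G$ is a central extension of $G$ by $\mu_4$.

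Call a homomorphism from a subgroup of $\wh G$ containing $\mu_4$ to $\{\pm1\}$ an \emph{odd character} if it sends $(1,i)$ to $-1$. We shall construct an odd character of $\wh G$.

\subsection{The monomial subgroup}

Write an element of $G$ as $g(p,q)=(ap+bq,cp+dq)$. The symplectic condition says that $a^\top c$ and $d^\top b$ are symmetric and that $a^\top d-c^\top b=1$. Let
\[
P=\{g\in G:c\equiv0\pmod2\},
\]
and let $\wh P$ be its preimage in $\wh G$.

\begin{lemma}\label{index_lemma}
The index of $P$ in $G$ is the odd number $\prod_{j=1}^N(2^j+1)$.
\end{lemma}

This is the standard count of Lagrangian subspaces of $\F_2^{2N}$, which we recall in Appendix \ref{proofs_sec}.

Let $(g,U)\in\wh P$. Then $a$ is invertible and $d^\top\equiv a^{-1}\pmod 2$. Define a matrix $B$ over $\Z/4$ and a matrix $C$ over $\F_2$ by
\[
B=d^\top b,\qquad 2C=ca^{-1}=(a^{-1})^\top(a^\top c)\,a^{-1}.
\]
Both are symmetric, and $B\equiv a^{-1}b\pmod 2$.

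The vector $e_0$ is fixed by every $W(p,0)$. By \eqref{cov_eq} with $p=a^{-1}y$, the vector $Ue_0$ is fixed by every $W(y,2Cy)$. When $y$ is the $j$-th standard basis vector, this operator multiplies $e_x$ by $(-1)^{C_{jj}+x_j}$. Therefore
\begin{equation}\label{first_eq}
Ue_0=\lambda(U)\,e_t,\qquad t=(C_{11},\dots,C_{NN}),
\end{equation}
where $\lambda(U)\in\mu_4$ by \eqref{units_eq}. For any $x\in(\Z/4)^N$ it follows that
\begin{equation}\label{column_eq}
Ue_x=UW(0,x)e_0=\lambda(U)\,W(bx,dx)e_t=\pm\lambda(U)\,i^{x\cdot Bx}e_{t+dx}.
\end{equation}

\subsection{The odd character}

We identify $(\Z/4)^\times$ with $\{\pm1\}$.

\begin{proposition}\label{char_prop}
The function $\chi_0(g,U)=\lambda(U)^2\det a$ is an odd character of $\wh P$.
\end{proposition}

\begin{proof}
Clearly $\chi_0(1,i)=-1$. Take $(g,U)$ and $(g',U')$ in $\wh P$, and mark the data of the second element by primes. By \eqref{first_eq} for $U'$ and \eqref{column_eq} for $U$,
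\[
\lambda(UU')^2=\lambda(U)^2\,\lambda(U')^2\,(-1)^{t'\cdot Bt'}.
\]
The upper left block of $gg'$ is $aa'+bc'=a(1+2BC')a'$. Over $\Z/4$ one has $\det(1+2Y)=1+2\Tr Y$, so
\[
\det(aa'+bc')=\det a\,\det a'\,(-1)^{\Tr(BC')}.
\]
The two signs agree. Indeed, $B$ and $C'$ are symmetric, so modulo $2$ the off-diagonal terms cancel in pairs, and
\[
t'\cdot Bt'\equiv\sum_jB_{jj}t_j'\equiv\sum_jB_{jj}C'_{jj}\equiv\Tr(BC')\pmod 2.
\]
Hence $\chi_0$ is multiplicative.
\end{proof}

\subsection{Proof of Theorem \ref{split_thm}}

We transfer $\chi_0$ to $\wh G$. Choose representatives $r_1,\dots,r_m$ of $\wh G/\wh P$. For $\gamma\in\wh G$ write $\gamma r_j=r_{\gamma(j)}\,\eta_j(\gamma)$ with $\eta_j(\gamma)\in\wh P$, and put
\[
\chi(\gamma)=\prod_{j=1}^m\chi_0(\eta_j(\gamma)).
\]
This is a homomorphism, because $\eta_j(\gamma\gamma')=\eta_{\gamma'(j)}(\gamma)\,\eta_j(\gamma')$. For the central element $\gamma=(1,i)$ every $\eta_j(\gamma)$ equals $\gamma$, so $\chi(1,i)=(-1)^m=-1$ by Lemma \ref{index_lemma}. Thus $\chi$ is an odd character of $\wh G$. Define
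\[
Mp(\wt V)=\{(g,U)\in\ker\chi:g\in Sp(\wt V)\},\qquad s(g,U)=(\xi(g),U).
\]
Of the four elements of $\wh G$ above a given $g$, exactly two lie in $\ker\chi$, and they differ by the scalar $-1$. So $Mp(\wt V)$ is a central extension of $Sp(\wt V)$ by $\mu_2$, and $s$ is the required homomorphism. \qed

\section{The strong Stone--von Neumann property}\label{strong_sec}

The main theorems are now proved. In this section we recover the trivializations from which \cite{GH} derives them.

\subsection{Models of the Heisenberg representation}

An enhanced Lagrangian $M$ is abelian, since its commutators are central. Its image in $V$ is therefore isotropic of order $2^N$, and so equals its own $k$-span. Thus our enhanced Lagrangians are exactly the images of the homomorphic sections over Lagrangian subspaces, as in \cite{GH}.

The model $\cH_M$ is the space of functions $\phi$ on $H(V)$ with $\phi(zmh)=\psi(z)\phi(h)$ for $z\in R$ and $m\in M$. It has dimension $2^N$, and $H(V)$ acts on it by right translations. An element $g\in ASp(V)$ gives a map $g_*:\cH_M\to\cH_{gM}$, $\phi\mapsto\phi\circ g^{-1}$.

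A vacuum vector $f$ for $M$ gives a non-zero intertwiner, hence an isomorphism,
\[
J_f:\cH\to\cH_M,\qquad J_f(u)(h)=\langle\pi(h)u,f\rangle .
\]
If $(g,U)\in AMp(V)$, then $Uf$ is a vacuum vector for $gM$, and \eqref{egorov_eq} gives
\begin{equation}\label{equiv_eq}
J_{Uf}\,U=g_*J_f.
\end{equation}

\subsection{The canonical trivialization}

A \emph{trivialization of degree $r$} is a family of $H(V)^r$-isomorphisms $T_{M,L}:\cH_L^{\otimes r}\to\cH_M^{\otimes r}$ with $T_{K,M}T_{M,L}=T_{K,L}$. It is \emph{invariant} under $g$ if $g_*^{\otimes r}T_{M,L}=T_{gM,gL}\,g_*^{\otimes r}$. Call $M$ and $L$ \emph{transversal} if their images in $V$ intersect trivially. In that case define $F_{M,L}:\cH_L\to\cH_M$ by $F_{M,L}\phi(h)=\sum_{m\in M}\phi(mh)$.

\begin{theorem}\label{strong_thm}
There is an $ASp(V)$-invariant trivialization $T$ of degree $4$ such that $T_{M,L}=(-4)^{-N}F_{M,L}^{\otimes4}$ whenever $M$ and $L$ are transversal.
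\end{theorem}

\begin{proof}
Choose a vacuum vector $f_M$ for each $M$ and put
\[
T_{M,L}=(J_{f_M}J_{f_L}^{-1})^{\otimes4}.
\]
This is a trivialization. It does not depend on the choices, by Proposition \ref{vacuum_prop}, and so it is invariant by \eqref{equiv_eq}.

Let $M$ and $L$ be transversal and put $\kappa=\langle f_M,f_L\rangle\in\Lambda$. Since $\Pi_Mf_L=\bar\kappa f_M$, we have $F_{M,L}J_{f_L}=2^N\kappa\,J_{f_M}$. By \eqref{trace_eq} and transversality, $|\kappa|^2=\Tr(\Pi_M\Pi_L)=2^{-N}$. Hence $(1+i)^N\kappa\in\mu_4$ by \eqref{units_eq}, and $(2^N\kappa)^4=(-4)^N$.
\end{proof}

\begin{remark}
The constant $(-4)^{-N}$ is the one used in \cite{GH}. Any two Lagrangians have a common transversal, so $T$ is the trivialization constructed there. The constant bundle with fiber $\cH$, together with the maps $J_{f_M}$, is then an object of the Weil gerbe of \cite{GH}. Evaluated on this object, an element of their group $AMp(V)$ above $g$ amounts to an invertible operator $U$ which satisfies \eqref{egorov_eq} and $(J_{f_{gM}}U)^{\otimes4}=(g_*J_{f_M})^{\otimes4}$ for all $M$. By \eqref{equiv_eq} these are exactly our four operators above $g$. So the two constructions give the same extension.
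\end{remark}

\subsection{Square root of the canonical trivialization}

An \emph{oriented Lagrangian} is a free Lagrangian $R$-submodule $\wt M\subset\wt V$ together with a generator of $\wedge^n\wt M$. It determines the enhanced Lagrangian $M=w(\wt M)$; see \eqref{w_eq}. We now index the models by oriented Lagrangians, and let $Sp(\wt V)$ act on functions through $\xi$.

\begin{theorem}\label{strong-split_thm}
There is an $Sp(\wt V)$-invariant trivialization $S$ of degree $2$, indexed by oriented Lagrangians, such that $S_{\wt M,\wt L}^{\otimes2}=T_{M,L}$.
\end{theorem}

We need the following normalization, which is proved in Appendix \ref{proofs_sec}.

\begin{lemma}\label{normal_lemma}
There is an odd character $\chi$ of $\wh G$ which agrees with $\chi_0$ on all $(g,U)$ with $c=0$ and $\det a=1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{strong-split_thm}]
Define $Mp(\wt V)$ using this $\chi$, and orient $\wt L_0$. Suppose that $(g,U)\in Mp(\wt V)$ and that $g$ fixes the oriented Lagrangian $\wt L_0$. Then $c=0$. Also $\det a=1$, since $\det a$ is the norm of the determinant of $a$ over $R$. So $Ue_0=\pm e_0$, by \eqref{first_eq} and Lemma \ref{normal_lemma}.

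A basis of a free Lagrangian extends to a symplectic basis, so every oriented Lagrangian has the form $\wt M=g\wt L_0$. Choose $(g,U)\in Mp(\wt V)$ and put $f_{\wt M}=Ue_0$. This is a vacuum vector for $M$, and by the previous paragraph it depends only on $\wt M$, up to sign. Consequently $U'f_{\wt M}=\pm f_{g'\wt M}$ for all $(g',U')\in Mp(\wt V)$. The family
\[
S_{\wt M,\wt L}=(J_{f_{\wt M}}J_{f_{\wt L}}^{-1})^{\otimes2}
\]
is a trivialization whose square is $T$, and it is invariant by \eqref{equiv_eq}.
\end{proof}

\appendix

\section{Proof of statements}\label{proofs_sec}

\subsection{Proof of Lemma \ref{xi_lemma}}

Expanding $\wt\beta(u+v,u+v)$ gives
\begin{equation}\label{w_eq}
w(u)\,w(v)=w(u+v)\,(0,\wt\omega(u,v)).
\end{equation}
Give $\wt V\times R$ the group law $(u,z)(v,z')=(u+v,z+z'+\wt\omega(u,v))$. By \eqref{w_eq}, the map $(v,z)\mapsto w(v)(0,z)$ is a homomorphism onto $H(V)$. Its kernel is $2\wt V\times\{0\}$. The action of $Sp(\wt V)$ on the first factor preserves the group law and the kernel, so it descends to the required action on $H(V)$. Uniqueness holds because $H(V)$ is generated by $R$ and the elements $w(v)$. \qed

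\subsection{Proof of Lemma \ref{index_lemma}}

We may take $k=\F_2$. The group $P$ is the stabilizer of the Lagrangian subspace $\{(p,0)\}$ of $V=\F_2^{2N}$.

Let $E\subset V$ be any Lagrangian subspace. Lift a non-zero vector of $E$ to $u\in\wt V$, and choose $u'$ with $\wt\omega(u,u')=1$. Then $\wt V$ is the orthogonal sum of the span of $u,u'$ and a free symplectic module $\wt V_1$, with reduction $V_1$. Since $E$ is orthogonal to $\bar u$, we have $E=\F_2\bar u\oplus(E\cap V_1)$, and $E\cap V_1$ is Lagrangian in $V_1$. By induction, $\wt V$ has a symplectic basis whose first half reduces to a basis of $E$. So $G$ acts transitively on the Lagrangian subspaces, and the index of $P$ is their number $m_N$.

Counting pairs consisting of a Lagrangian subspace and a non-zero vector in it gives $(2^N-1)m_N=(4^N-1)m_{N-1}$. Hence $m_N=(2^N+1)m_{N-1}$, with $m_0=1$. \qed

\subsection{Proof of Lemma \ref{normal_lemma}}

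The elements of $G$ with $c=0$ and $\det a=1$ form the group $Q=SL_N(\Z/4)\ltimes\Sym_N$. Here $\Sym_N$ is the additive group of symmetric matrices over $\Z/4$, on which $a$ acts by $b\mapsto aba^\top$. For any odd character $\chi$ of $\wh G$, the ratio $\chi/\chi_0$ descends to a homomorphism $\varepsilon:Q\to\{\pm1\}$.

Suppose that $N\ge3$. Then $\varepsilon$ is trivial on $SL_N(\Z/4)$, because this group is generated by elementary matrices and these are commutators. The matrices $xx^\top$ with $x\not\equiv0\pmod 2$ generate $\Sym_N$ and form one orbit, so $\varepsilon$ takes a single value $\varepsilon_0$ on them. The sum of $xx^\top$ over the seven non-zero vectors $x\in\{0,1\}^3\times\{0\}^{N-3}$ lies in $2\Sym_N$. Hence $\varepsilon_0^7=1$, and $\varepsilon$ is trivial.

For $N<3$ we increase the rank, as is done for the theta multiplier in \cite[\S2]{C}. The map $(g,U)\mapsto(g\oplus1,U\otimes1)$ embeds $\wh G$ in the corresponding group for $N+2$. It preserves the scalars, the conditions $c=0$ and $\det a=1$, and the number $\lambda(U)$. So the restriction of an odd character of the larger group has the required property. \qed

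\end{document}
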